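\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Acat}{\operatorname{Acat}}
\newcommand{\Mcat}{\operatorname{Mcat}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Thom}{\operatorname{Th}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Algebra category versus module category]{Algebra category versus module category in positive characteristic}
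\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every prime $p$ we construct simply connected finite complexes, and closed simply connected manifolds, whose Halperin--Lemaire invariants over $\F_p$ satisfy $\Mcat<\Acat$. The difference is unbounded: for each $m\ge2$ there is a finite complex with $\Mcat\le m+2$ and $\Acat\ge m+m/p$. Thus the mod $p$ analogue of Hess's theorem is false at every prime.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
The Lusternik--Schnirelmann category $\cat(X)$ is one less than the minimal size of a cover of $X$ by open sets that are contractible in $X$. For simply connected rational spaces of finite type, Félix and Halperin expressed it in terms of the word-length truncations of a Sullivan model \cite{FH1982}.

Halperin and Lemaire carried this description to an arbitrary field $k$ \cite{HL1988}. Let $X$ be simply connected and of finite type. The cochain algebra $C^*(X;k)$ is quasi-isomorphic to a tensor algebra $(TV,d)$, with $V=V^{\ge2}$ of finite type. Consider the projections
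\[
 \pi_n:TV\longrightarrow TV/T^{>n}V .
\]
The algebra category $\Acat(X;k)$ is the least $n$ such that $\pi_n$ has a left inverse in the homotopy category of differential graded algebras. The module category $\Mcat(X;k)$ is the least $n$ such that $\pi_n$ has a left inverse in the derived category of differential $TV$-modules. They satisfy
\[
 \Mcat(X;k)\le\Acat(X;k)\le\cat(X).
\]

By Hess's theorem, for $k=\Q$ both invariants equal the rational category of $X$ \cite{Hess1991}. That theorem underlies the rational Ganea conjecture and the rational product formula \cite{FHL1998}. Idrissi showed that left, right and two-sided module categories can differ for abstract cochain algebras \cite{Idrissi1991}. The cochain algebra of a space is isomorphic to its opposite, so the distinction between left and right does not arise for spaces. The question whether $\Mcat(X;\F_p)=\Acat(X;\F_p)$ for all spaces goes back to the introduction of the two invariants and, to our knowledge, has remained open. We answer it in the negative.

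\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $m\ge2$. There is a simply connected finite CW complex $X$ of dimension $2m(p+1)$ such that
\[
 m+1\le\Mcat(X;\F_p)\le m+2,\qquad \Acat(X;\F_p)\ge m+\frac mp .
\]
There is also a closed simply connected smooth manifold $M$ such that
\[
 \Mcat(M;\F_p)\le m+3,\qquad \Acat(M;\F_p)\ge m+\frac mp .
\]
\end{theorem}

The two invariants therefore differ on $X$ when $m>2p$, and on $M$ when $m>3p$. We do not determine the largest possible asymptotic ratio between them.

Both estimates concern one class $x$ of degree two, with $x^{m+1}=0$. The circle bundle with Euler class $x$ has loop space homology of global dimension at most two. For module retractions these two facts suffice, and they give the upper bound.

An algebra retraction must in addition commute with the operation $\beta\cP^n$ on classes of degree $2n+1$. This operation is the cup square when $p=2$ and a Massey power when $p$ is odd. Applied to a nullhomotopy of $x^{m+1}$, the operation $\beta\cP^m$ produces a secondary class $\theta$. We show that an algebra retraction of $\pi_{m+j}$ forces $x^{pj}\theta$ to vanish modulo its indeterminacy.

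The space $X$ is the total space of a fibration over a suspension, with fibre $\CP^m$. Its clutching function alters the identity of $\CP^m$ near a point that moves in a hyperplane, by means of the pinch map of $p$ little balls. The pinch map has degree $p$, so the relation $x^{m+1}=0$ persists modulo $p$. It also represents the transfer of the cyclic group of order $p$, and this gives $x^{m-1}\theta\ne0$ with zero indeterminacy.

Section~\ref{sec:models} relates the two invariants to the Ganea spaces and to modules over the chains on the loop space. Section~\ref{sec:module} bounds the module category of the base of a circle bundle. The secondary obstruction is introduced in Section~\ref{sec:obstruction}. Section~\ref{sec:construction} builds $X$, and Section~\ref{sec:computation} computes its secondary class and proves the theorem. The manifold is obtained in Appendix~\ref{app:manifolds}. Appendix~\ref{app:algebra} exhibits the same phenomenon in an algebra with three generators and discusses bimodule retractions.

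\section{Free models and Ganea spaces}\label{sec:models}
From now on $k=\F_p$. Chains, cochains and cohomology have coefficients in $k$, which is omitted from the notation. All spaces have the homotopy type of CW complexes. We write $\beta$ for the Bockstein and $\cP^i$ for the reduced powers, with $\beta=\Sq^1$ and $\cP^i=\Sq^{2i}$ when $p=2$. The graded dual of $W$ is denoted by $W^\vee$.

Let $X$ be simply connected and of finite type. Any two free models of $X$ are related by quasi-isomorphisms in both directions, and these preserve the ideals $T^{>n}V$. Hence any free model computes $\Acat(X)$ and $\Mcat(X)$. In particular one may use the minimal model, whose differential has no linear part \cite{HL1988}. A left inverse of $\pi_n$ yields one of $\pi_{n+1}$.

Let $q_n:G_nX\to X$ be the $n$th Ganea map, so that $\cat(G_nX)\le n$. The first two lemmas are forms of the known comparison of the Halperin--Lemaire invariants with the bar construction; see \cite{FHT1995,Kahl2003}.

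\begin{lemma}\label{lem:bar}
There is a free model of $X$ for which $\pi_n$ is weakly equivalent, as a morphism of differential graded algebras, to $q_n^*:C^*(X)\to C^*(G_nX)$.
\end{lemma}
\begin{proof}
Choose a simplicial group $\Gamma$ with $B\Gamma\simeq X$ and put $R=C_*(\Gamma)$. The Ganea map is the inclusion of the $n$th stage $B_n\Gamma$ of the bar construction. The Eilenberg--Zilber shuffle maps are morphisms of coalgebras. They give quasi-isomorphisms of differential coalgebras
\[
 B_{\le n}R\longrightarrow C_*(B_n\Gamma)\qquad(0\le n\le\infty),
\]
compatible with the inclusions. Choose a quasi-isomorphism $R_0\to R$ from a connected chain algebra of finite type. It induces quasi-isomorphisms on all stages of the bar construction. Finally,
\[
 (BR_0)^\vee=TV,\qquad (B_{\le n}R_0)^\vee=TV/T^{>n}V,\qquad V=(sR_0^+)^\vee .\qedhere
\]
\end{proof}

Let $\cD(X)$ be the derived category of left modules over $C_*(\Omega X)$, and let $\one$ be the trivial module $k$. An object is called \emph{free} if it is a direct sum of shifts of $C_*(\Omega X)$. An object has \emph{level at most $s$} if it is a retract of an iterated extension of $s$ free objects. Level is subadditive in distinguished triangles. The proof of the next lemma is the usual ghost argument \cite{Christensen1998}, in its dual form.

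\begin{lemma}\label{lem:level}
If $\one\in\cD(X)$ has level at most $n+1$, then $\Mcat(X)\le n$.
\end{lemma}
\begin{proof}
Keep the preceding notation. Call a $TV$-module \emph{trivial} if its differential is zero and $V$ acts on it by zero. The functor $N\mapsto B(k,R_0,N)^\vee$ is exact and contravariant from $\cD(X)$ to the derived category of $TV$. It sends $\one$ to $TV$, and it sends a free module $R_0\otimes W$ to a module quasi-isomorphic to the trivial module $W^\vee$. So $TV$ is a retract of an iterated extension of $n+1$ trivial modules. Restricting scalars, we may assume this for the minimal model.

Put $I_j=T^{\ge j}V$. As a module, $I_j$ is free on $V^{\otimes j}$. By minimality the differential of a generator involves only generators of smaller degree, so $I_j$ is semifree. Every derived morphism from $I_j$ to a trivial module is thus represented by a module map, and such a map vanishes on $I_{j+1}$.

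By induction on $s$, every derived morphism from $I_j$ to an iterated extension of $s$ trivial modules restricts to zero on $I_{j+s}$. The same holds for retracts of such extensions. Applying this to the identity of $TV=I_0$ shows that $I_{n+1}\to TV$ is zero in the derived category. The triangle $I_{n+1}\to TV\to TV/I_{n+1}$ now provides a left inverse of $\pi_n$.
\end{proof}

For algebra retractions we use the following necessary condition.

\begin{lemma}\label{lem:power}
If $n\ge1$ and $\Acat(X)\le n$, there is a graded linear map $\rho:H^*(G_nX)\to H^*(X)$ such that $\rho q_n^*=\id$ and
\[
 \rho(\beta\cP^n\kappa)=\beta\cP^n\rho(\kappa)\qquad\text{for all }\kappa\in H^{2n+1}(G_nX).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bar}, the morphism $q_n^*$ has a left inverse in the homotopy category of differential graded algebras. Let $\rho$ be its effect on cohomology. If $p=2$, then $\beta\cP^n\kappa=\Sq^{2n+1}\kappa=\kappa^2$, and $\rho$ is multiplicative.

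For odd $p$, consider the cofibrant algebra
\[
 \Phi=T(a_1,\ldots,a_{p-1}),\qquad |a_i|=2ni+1,\qquad da_i=\sum_{0<l<i}a_la_{i-l},
\]
with its cocycle $\mu=\sum_{0<l<p}a_la_{p-l}$. Morphisms out of $\Phi$ are the defining systems for the restricted $p$-fold Massey power. Kraines proved that, in the cochains of a space, this power is defined on every class $\kappa$ of degree $2n+1$ and consists of the single class $\beta\cP^n\kappa$, up to a universal sign \cite[Theorem~14]{Kraines1966}.

Choose $\Phi\to C^*(G_nX)$ sending $[a_1]$ to $\kappa$. Its composite with the left inverse is represented by a strict morphism $\Phi\to C^*(X)$, which sends $[a_1]$ to $\rho(\kappa)$. Evaluating both morphisms on $[\mu]$ gives the identity.
\end{proof}

\section{Circle bundles and the module bound}\label{sec:module}
For a simply connected space $E$, let $\pd(E)$ be the projective dimension of $k$ over the Pontryagin algebra $H_*(\Omega E)$. The suspension of a connected space has $\pd\le1$, by the Bott--Samelson theorem.

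\begin{lemma}\label{lem:section}
If a fibration $F\to E\to B$ of simply connected spaces has a section, then $\pd(E)\le\pd(F)+\pd(B)$.
\end{lemma}
\begin{proof}
The section and loop multiplication give an equivalence $\Omega B\times\Omega F\to\Omega E$. Hence $H_*(\Omega E)$ is a free right $H_*(\Omega F)$-module, and
\[
 H_*(\Omega E)\otimes_{H_*(\Omega F)}k\cong H_*(\Omega B).
\]
Thus free $H_*(\Omega B)$-modules have projective dimension at most $\pd(F)$ over $H_*(\Omega E)$. The module $k$ has a resolution of length $\pd(B)$ by such modules.
\end{proof}

We identify $\cD(X)$ with the homotopy category of local systems of chain complexes on $X$, that is, of parametrized $Hk$-modules; see \cite{MS2006}. It carries the fibrewise tensor product, with unit $\one$, and the graded endomorphism ring of $\one$ is $H^*(X)$. A map $f:E\to X$ induces restriction $f^*$ and extension of scalars $f_!$. These satisfy the projection formula $f_!f^*N\simeq f_!\one\otimes N$.

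\begin{proposition}\label{prop:module}
Let $f:E\to X$ be a principal circle bundle, with $E$ and $X$ simply connected and of finite type. If its Euler class $x\in H^2(X)$ satisfies $x^{m+1}=0$, then
\[
 \Mcat(X)\le m+\pd(E).
\]
\end{proposition}
\begin{proof}
We may assume that $g=\pd(E)$ is finite. Put $U=H_*(\Omega X)$ and $U'=H_*(\Omega E)$. The fibration $\Omega E\to\Omega X\to S^1$ has connected fibre, hence a section. So $\Omega E\times S^1\simeq\Omega X$, and $U$ is a free left $U'$-module.

Starting from $N_0=\one$, choose triangles
\[
 F_j\longrightarrow N_j\longrightarrow N_{j+1}\qquad(0\le j<g)
\]
in which $F_j$ is free and bounded below, and $H_*(F_j)\to H_*(N_j)$ is onto. Up to shift, $H_*(N_g)$ is a $g$th syzygy of $k$ in a free $U$-resolution. That resolution is also free over $U'$. Therefore $H_*(N_g)$ is projective over the connected algebra $U'$, and hence free. A differential module with free homology is free, so $f^*N_g$ is free in $\cD(E)$. By the projection formula,
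\begin{equation}\label{eq:free}
 f_!\one\otimes N_g\ \text{ is free in }\cD(X).
\end{equation}

Let $Q_s$ be the fibre of $x^s:\one\to\one[2s]$. The Gysin triangle identifies $Q_1$ with $f_!\one$. By the octahedral axiom, $Q_s$ is an iterated extension of $s$ shifts of $Q_1$. It follows from \eqref{eq:free} that $Q_{m+1}\otimes N_g$ has level at most $m+1$.

Since $x^{m+1}=0$, the object $\one$ is a retract of $Q_{m+1}$. Tensoring with $N_g$ shows that $N_g$ has level at most $m+1$. The $g$ chosen triangles then show that $\one$ has level at most $m+g+1$, and Lemma~\ref{lem:level} applies.
\end{proof}

\section{A secondary obstruction to algebra retractions}\label{sec:obstruction}
Fix a map $X\to\CP^\infty$. We write $x$ both for the generator of $H^2(\CP^\infty)$ and for its pullbacks. The relative cohomology $H^*(\CP^\infty,X)$ of this map is a module over $k[x]$, and the connecting homomorphism $\delta$ is $k[x]$-linear.

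Suppose $m\ge1$ and $x^{m+1}=0$ in $H^*(X)$. Choose a class $e\in H^{2m+2}(\CP^\infty,X)$ mapping to $x^{m+1}$. Since $\CP^\infty$ has no odd cohomology, there is a class $\theta$ with
\begin{equation}\label{eq:theta}
 \beta\cP^me=\delta\theta,\qquad \theta\in H^{2pm+2}(X).
\end{equation}
We call $\theta$ the \emph{secondary class} of $e$.

\begin{proposition}\label{prop:obstruction}
Let $X$ be simply connected and of finite type, and let $n=m+j$ with $j\ge0$. If $\Acat(X)\le n$, then
\[
 x^{pj}\theta\in\beta\cP^nH^{2n+1}(X).
\]
\end{proposition}
\begin{proof}
The Cartan formula gives
\[
 \beta\cP^n(x^je)=\sum_{i=0}^j\cP^i(x^j)\,\beta\cP^{n-i}e .
\]
By instability, $\cP^se=0$ for $s>m+1$, and $\beta\cP^{m+1}e=\beta(e^p)=0$. Only the term $i=j$ remains, so
\begin{equation}\label{eq:cartan}
 \beta\cP^n(x^je)=x^{pj}\beta\cP^me=\delta(x^{pj}\theta).
\end{equation}

Write $G=G_nX$ and $q=q_n$. Since $\cat(G)\le n$, the composite $G\to\CP^\infty$ is homotopic to a map into $\CP^n$. Pulling back the generator of $H^{2n+2}(\CP^\infty,\CP^n)$ gives a class $e_0\in H^{2n+2}(\CP^\infty,G)$ which maps to $x^{n+1}$. The pair $(\CP^\infty,\CP^n)$ has no odd cohomology, so $\beta\cP^ne_0=0$.

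The class $q^*(x^je)$ also maps to $x^{n+1}$. Hence
\[
 q^*(x^je)-e_0=\delta\kappa
\]
for some $\kappa\in H^{2n+1}(G)$. Apply $\beta\cP^n$ and use \eqref{eq:cartan} to obtain
\[
 \delta q^*(x^{pj}\theta)=\pm\delta\beta\cP^n\kappa .
\]
The map $\delta$ is injective on $H^{2pn+2}(G)$, because $x^{pn+1}$ vanishes on $G$. Thus $q^*(x^{pj}\theta)=\pm\beta\cP^n\kappa$. The map $\rho$ of Lemma~\ref{lem:power} turns this into $x^{pj}\theta=\pm\beta\cP^n\rho(\kappa)$.
\end{proof}

It remains to find a space for which the circle bundle has small $\pd$, while the secondary class survives multiplication by a high power of $x$.

\section{The transfer and a twisted projective space}\label{sec:construction}
Fix $m\ge2$, and let $C_p$ be the cyclic group of order $p$. For a Euclidean space $L$, let $S^L$ be its one-point compactification. Let $K(L)$ be the space of $p$-tuples of pairwise disjoint closed round balls in $L$, modulo cyclic permutation. Collapse the complement of the open balls, and identify each open ball with $L$ by translation and radial rescaling. This defines a map
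\[
 \lambda_L:K(L)_+\wedge S^L\longrightarrow S^L,
\]
which is natural for linear isometries. For each fixed configuration it has degree $p$.

Put $K=K(\R^{2m+1})$. This space is homotopy equivalent to the quotient by $C_p$ of the ordered configuration space of $p$ points in $\R^{2m+1}$. We use two known facts.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} The space $K$ is homotopy equivalent to a finite complex of dimension $2m(p-1)$ \cite{BZ2014}.
\item\label{K2} The classifying map induces an injection $H^i(BC_p)\to H^i(K)$ for $i\le2m(p-1)$ \cite{CL1976}, \cite[Theorem~6.1]{BLZ2015}.
\end{enumerate}
For $p=2$ both are immediate, since $K\simeq\mathbb{RP}^{2m}$. The next calculation is the one underlying the Kahn--Priddy theorem \cite{KP1972}.

\begin{lemma}\label{lem:transfer}
In the mapping cone of $\lambda_{\R^{2m+1}}:K_+\wedge S^{2m+1}\to S^{2m+1}$, the operation $\beta\cP^m$ is nonzero on the generator of $H^{2m+1}\cong k$.
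\end{lemma}
\begin{proof}
Stably, the map is the transfer of the principal $C_p$-bundle over $K$, followed by the collapse of the total space. By naturality it is the composite
\[
 \Sigma^\infty K_+\longrightarrow\Sigma^\infty(BC_p)_+\xrightarrow{\ \mathrm{tr}\ }\mathbb S .
\]
In view of \ref{K2}, it suffices to show that $\beta\cP^m$ is nonzero on the bottom class of the cofibre of $\mathrm{tr}$.

Let $C_p$ act on $\C$ by roots of unity. The sphere $S^{\C}$ is obtained from $S^0$ by attaching one free $1$-cell and one free $2$-cell. Its dual $S^{-\C}$ has free cells in dimensions $-2$ and $-1$ and a fixed $0$-cell. Collapsing the $(-2)$-cell leaves the fibre of the map $\mathbb S\to\Sigma^\infty(C_p)_+$ dual to the projection. On homotopy orbits this map is $\mathrm{tr}$. The fibre of $\mathrm{tr}$ is therefore the Thom spectrum $(BC_p)^{-\C}$ with its bottom cell collapsed.

Let $t\in H^1(BC_p)$ be a generator and put $v=\beta t$. The cohomology of the fibre is the part of $H^*(BC_p)[v^{-1}]$ in degrees at least $-1$. Its bottom class is $tv^{-1}$, and
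\[
 \beta\cP^m(tv^{-1})=\binom{-1}{m}v^{m(p-1)}=(-1)^mv^{m(p-1)}\ne0.\qedhere
\]
\end{proof}

Let $S$ be the unit sphere of $\C^{m+1}$ and let $Y=S/S^1=\CP^m$. Write $\gamma$ for the tautological line bundle of $Y$ and $\tau$ for its tangent bundle, and put $\nu=\tau\oplus\R$. As in \cite{BS1974}, the $S^1$-equivariant maps $S\to S$ are the sections of the unit sphere bundle of
\[
 \operatorname{Hom}(\gamma,\C^{m+1})=\C\oplus\tau .
\]
The identity of $S$ is the section $(1,0)$. Stereographic projection from this section identifies the sphere bundle with the fibrewise compactification of $\nu$. The identity becomes the section at infinity.

We produce sections by a scanning construction of the kind used in \cite{McDuff1975}. Choose a hyperplane $Y'\cong\CP^{m-1}$ in $Y$, and let $b$ be the point orthogonal to it. Let $\cK\to Y'$ be the bundle whose fibre over $c$ is $K(\nu_c)$, and put
\[
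 Z=S^1\wedge\cK_+,\qquad S^1=\R\cup\{\infty\}.
\]
Give $Y$ the Fubini--Study metric. Fix $\varepsilon>0$ smaller than both the injectivity radius and the distance from $b$ to $Y'$. The inverse of the exponential map, followed by radial rescaling, identifies the open $\varepsilon$-ball about $c$ with $\tau_c$. Denote this identification by $y\mapsto\xi_c(y)$. Let $\Pi_{c,y}:S^{\nu_c}\to S^{\nu_y}$ be parallel transport along the minimal geodesic.

For $s\in\R$, $c\in Y'$ and $\alpha\in K(\nu_c)$, the point $z=(s,c,\alpha)$ of $Z$ determines the section
\begin{equation}\label{eq:scanning}
 \sigma_z(y)=
 \begin{cases}
  \Pi_{c,y}\,\lambda_{\nu_c}\bigl(\alpha\wedge(\xi_c(y),s)\bigr),&\operatorname{dist}(c,y)<\varepsilon,\\
  \infty,&\text{otherwise}.
 \end{cases}
\end{equation}
The base point of $Z$ gives the section at infinity. Let $f_z:S\to S$ be the equivariant map corresponding to $\sigma_z$. It depends continuously on $z$, equals the identity at the base point, and fixes the circle over $b$ pointwise. Since $Z$ is connected, each $f_z$ is equivariantly homotopic to the identity.

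Define
\begin{equation}\label{eq:space}
 E=\bigl(S\sqcup([0,1]\times Z\times S)\bigr)/\!\sim,\qquad X=E/S^1,
\end{equation}
where
\[
 (0,z,v)\sim f_z(v),\qquad (1,z,v)\sim v,\qquad (t,*,v)\sim v .
\]
The circle acts freely through $S$. Let $x\in H^2(X)$ be the Euler class of $E\to X$.

\begin{lemma}\label{lem:space}
The spaces $E$ and $X$ are simply connected, and $\pd(E)\le2$. The space $X$ is homotopy equivalent to a finite complex of dimension $2m(p+1)$. Its cohomology is a free $H^*(\Sigma Z)$-module with basis $1,x,\ldots,x^m$.
\end{lemma}
\begin{proof}
Formula \eqref{eq:space} is the clutching construction over the reduced suspension $\Sigma Z$. Thus the projections $E\to\Sigma Z$ and $X\to\Sigma Z$ have homotopy fibres $S$ and $Y$. The base and both fibres are simply connected. If $v_0\in S$ lies over $b$, then $(t,z)\mapsto(t,z,v_0)$ is a section of $E\to\Sigma Z$. Lemma~\ref{lem:section} gives $\pd(E)\le2$.

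By \ref{K1}, the space $\cK$ is homotopy equivalent to a finite complex of dimension $2(m-1)+2m(p-1)$. So $\Sigma Z$ has a finite model of dimension $2mp$, and $X$ has one of dimension $2mp+2m$. The class $x$ restricts to a generator of $H^2(Y)$, and the last assertion is the Leray--Hirsch theorem.
\end{proof}

\section{The secondary class and the separation}\label{sec:computation}
We now compute the secondary class of the space \eqref{eq:space}. Let $w\in H^2(\cK)$ be the pullback of $x$ along $\cK\to Y'\subset Y$. Since $\Sigma Z=S^2\wedge\cK_+$, each class $a\in H^i(\cK)$ has a double suspension $\Sigma^2a\in H^{i+2}(\Sigma Z)$, which we also regard as a class on $X$.

\begin{proposition}\label{prop:computation}
In $H^*(X)$ one has $x^{m+1}=0$. For a suitable choice of $e$, the secondary class satisfies $x^{m-1}\theta\ne0$.
\end{proposition}
\begin{proof}
The classifying map $X\to\CP^\infty$ extends the inclusion of $Y$. It induces a map
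\[
 g:X/Y=\Sigma Z\wedge Y_+\longrightarrow\CP^\infty/Y,
\]
whose mapping cone $C_g$ has reduced cohomology $H^*(\CP^\infty,X)$. Let $u\in H^{2m+2}(\CP^\infty/Y)$ be the class mapping to $x^{m+1}$.

We first factor $g$ through a Thom space. Let $D\subset\C^{m+1}$ be the unit disc. Define an equivariant map $F:E\to D$ by
\[
 F(v)=v,\qquad F(t,z,v)=(1-t)f_z(v)+tv .
\]
On Borel constructions, the map of pairs $F:(E,S)\to(D,S)$ is the classifying map $(X,Y)\to(\CP^\infty,Y)$. Up to sign, $u$ is the equivariant Thom class of $(D,S)$. The induced map of quotients factors equivariantly as
\[
 E/S=\Sigma Z\wedge S_+\longrightarrow(D/S)\wedge S_+\longrightarrow D/S,
\]
where the first arrow sends $(t,z,v)$ to $(F(t,z,v),v)$.

The orbit space of the middle term is the Thom space of $\C\oplus\tau$ over $Y$. Straight segments ending at $(1,0)$ identify it with $\Sigma\Thom(\nu)$. With this identification,
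\[
 g\simeq\iota\circ\Sigma\sigma,\qquad
 \sigma:Z\wedge Y_+\longrightarrow\Thom(\nu),\quad \sigma(z,y)=\sigma_z(y),
\]
where $\iota:\Sigma\Thom(\nu)\to\CP^\infty/Y$ pulls $u$ back to the suspension of a Thom class.

Let $\nu_{\cK}$ be the pullback of $\nu$ to $\cK$. The maps $\lambda_{\nu_c}$ assemble to a map $\lambda:\Thom(\nu_{\cK})\to\Thom(\nu)$. Define
\[
 r:Z\wedge Y_+\longrightarrow\Thom(\nu_{\cK}),\qquad
 r(s,c,\alpha,y)=\bigl(c,\alpha;\ \xi_c(y),s\bigr),
\]
with value the base point when $\operatorname{dist}(c,y)\ge\varepsilon$. Transporting only part of the way along the geodesic in \eqref{eq:scanning} gives a homotopy $\sigma\simeq\lambda r$. Therefore
\begin{equation}\label{eq:factorization}
 g\simeq h\circ\Sigma r,\qquad h=\iota\circ\Sigma\lambda:\Sigma\Thom(\nu_{\cK})\longrightarrow\CP^\infty/Y .
\end{equation}

Next we work in the mapping cone $C_h$. Since $\lambda$ has degree $p$ on each fibre sphere, the Thom isomorphism gives $h^*u=0$. Choose $\tilde u\in H^{2m+2}(C_h)$ restricting to $u$. The space $\CP^\infty/Y$ has no odd cohomology, so $\beta\cP^m\tilde u$ is in the image of the connecting homomorphism. Writing $\omega$ for the Thom class of $\nu_{\cK}$, we obtain
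\begin{equation}\label{eq:chi}
 \beta\cP^m\tilde u=\delta\,\Sigma(\chi\omega),\qquad \chi\in H^{2m(p-1)}(\cK).
\end{equation}

Fix $c\in Y'$. The inclusion of the fibre $K(\nu_c)\subset\cK$ induces a map from the mapping cone of $\Sigma\lambda_{\nu_c}$ to $C_h$. It pulls $\tilde u$ back to a generator in degree $2m+2$. By Lemma~\ref{lem:transfer} and \eqref{eq:chi}, the restriction of $\chi$ to $K(\nu_c)$ is nonzero.

In the Serre spectral sequence of $\cK\to Y'$, the product $\chi w^{m-1}$ is consequently represented by a nonzero element of
\[
 E_2^{2m-2,\,2m(p-1)}=H^{2m-2}(Y')\otimes H^{2m(p-1)}(K).
\]
By \ref{K1} this is the upper right corner of the $E_2$ page, so no differential enters it. Hence
\begin{equation}\label{eq:corner}
 \chi w^{m-1}\ne0 .
\end{equation}

Finally, pull $\tilde u$ back along the map $C_g\to C_h$ given by \eqref{eq:factorization}. The result is a class $e\in H^{2m+2}(\CP^\infty,X)$ mapping to $x^{m+1}$. In particular $x^{m+1}=0$ on $X$. By \eqref{eq:chi}, the secondary class of $e$ is the image of $\Sigma r^*(\chi\omega)\in\widetilde H^*(X/Y)$ in $H^*(X)$.

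The map $r$ is the suspension of the Pontryagin--Thom collapse of $\cK\times Y$ onto a tubular neighbourhood of the graph of $\cK\to Y$. This collapse is linear over $H^*(\cK)$ in cohomology. It sends the Thom class to the pullback of the diagonal class of $Y$, which is $\pm\sum_{i=0}^mw^{m-i}\otimes x^i$. Since $w^m=0$, we find
\[
 \theta=\pm\sum_{i=1}^m\Sigma^2(\chi w^{m-i})\,x^i .
\]
Multiplication by $x^{m-1}$ leaves only $\pm\Sigma^2(\chi w^{m-1})\,x^m$. This is nonzero by \eqref{eq:corner} and Lemma~\ref{lem:space}.
\end{proof}

\begin{lemma}\label{lem:indeterminacy}
For every $n\ge1$, the operation $\beta\cP^n$ vanishes on $H^{2n+1}(X)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:space}, this group is spanned by the classes $x^i\,\Sigma a$ with $a\in\widetilde H^{2(n-i)}(Z)$. The Cartan formula gives
\[
 \beta\cP^n(x^i\,\Sigma a)=\pm\sum_{l=0}^i\cP^l(x^i)\,\Sigma\bigl(\beta\cP^{n-l}a\bigr).
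\]
The terms with $l<i$ vanish by instability. The term with $l=i$ contains $\beta(a^p)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace the space $X$ of \eqref{eq:space} by the finite complex provided by Lemma~\ref{lem:space}. We have $\pd(E)\le2$, and $x^{m+1}=0$ by Proposition~\ref{prop:computation}. Proposition~\ref{prop:module} gives $\Mcat(X)\le m+2$. A module left inverse of $\pi_n$ forces all products of $n+1$ classes of positive degree to vanish. Since $\Sigma^2(1)\,x^m\ne0$, we also have $\Mcat(X)\ge m+1$.

Put $n=\Acat(X)$. It is finite because $X$ is a finite complex, and $n=m+j$ with $j\ge1$. Proposition~\ref{prop:obstruction} and Lemma~\ref{lem:indeterminacy} give $x^{pj}\theta=0$. On the other hand $x^{m-1}\theta\ne0$, so $pj\ge m$. This is the inequality $\Acat(X)\ge m+m/p$. The manifold is supplied by Proposition~\ref{prop:manifold}.
\end{proof}

\appendix
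\section{Closed manifolds}\label{app:manifolds}
Doubling a thickening of $X$ raises the module bound by one and preserves the algebra bound.

\begin{proposition}\label{prop:manifold}
There is a closed simply connected smooth manifold $M$ with $\Mcat(M)\le m+3$ and $\Acat(M)\ge\Acat(X)$.
\end{proposition}
\begin{proof}
Embed a finite simplicial model of $X$ in $\R^d$, with $d\ge2\dim X+3$, and let $W$ be a smooth regular neighbourhood. By general position, the homotopy fibre $F_0$ of $\partial W\to W$ is simply connected. Put $M=W\cup_{\partial W}W$. The fold map $M\to W\simeq X$ has a section. Its homotopy fibre is the homotopy pushout of $*\leftarrow F_0\to *$, which is $\Sigma F_0$. In particular $M$ is simply connected.

Let $E_M\to M$ be the pullback of the circle bundle $E\to X$. The map $E_M\to E$ has a homotopy section and homotopy fibre $\Sigma F_0$. So $E_M$ is simply connected, and Lemma~\ref{lem:section} gives $\pd(E_M)\le3$. The relation $x^{m+1}=0$ pulls back to $M$, and Proposition~\ref{prop:module} gives $\Mcat(M)\le m+3$.

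Since $X$ is a homotopy retract of $M$, there are morphisms of free models $TV_X\to TV_M\to TV_X$ whose composite is homotopic to the identity. They preserve the word-length filtrations. Hence a left inverse of $\pi_n$ for $M$ yields one for $X$.
\end{proof}

\section{An algebra with three generators}\label{app:algebra}
In characteristic two the mechanism of the proof can be checked by hand in a small algebra. Put
\[
 A=\F_2[x,y,z]/(y^2+xz,\ z^2),\qquad |x|=2,\quad|y|=7,\quad|z|=12,
\]
with $dx=dz=0$ and $dy=x^4$. It is free over $\F_2[x]$ on $1,y,z,yz$, and $H^*(A)=\F_2[x,z]/(x^4,z^2)$. Let $TV\to A$ be a free model.

\begin{proposition}\label{prop:algebra}
The projection $\pi_4:TV\to TV/T^{>4}V$ has a left inverse in the derived category of $TV$-bimodules. It has none in the homotopy category of differential graded algebras.
\end{proposition}
\begin{proof}
Let $\ell:A\to\F_2$ be the coefficient of $x^3z$. It vanishes on boundaries, which are multiples of $x^4$. It also vanishes on $(A^+)^5$, because the relations are quadratic. Since $H^*(A)$ satisfies Poincaré duality, $a\mapsto\ell(a\,\cdot)$ is a quasi-isomorphism of bimodules from $A$ to a shift of $A^\vee$. Its composite with $TV\to A$ factors through $\pi_4$. This proves the first assertion.

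For the second, consider the cofibrant algebra $\Psi=T(a,b,c,e)$, with $|a|=2$ and
\[
 da=0,\qquad db=a^5,\qquad dc=ab+ba,\qquad de=b^2+\sum_{i=0}^4a^ica^{4-i}.
\]
Map $\Psi$ to $TV/T^{>4}V$ by sending $a$ to the cocycle representing $x$, and $b,c,e$ to zero. A left inverse of $\pi_4$ would give a morphism $\phi:\Psi\to A$ with $\phi(a)=x$. The space $A^9$ is spanned by $xy$, so $\phi(b)=xy$. Then
\[
 d\phi(e)=x^2y^2+x^4\phi(c)=x^3z+x^4\phi(c).
\]
Applying $\ell$ gives $0=1$, a contradiction.
\end{proof}

Ndombol introduced a bimodule variant of the module category and identified it with $\Acat$ over an arbitrary field \cite{Ndombol1991}. Proposition~\ref{prop:algebra} shows that no such identification holds over $\F_2$ if a bimodule retraction is understood as a left inverse in the derived category of bimodules. We have not compared this reading with the precise definition in \cite{Ndombol1991}, and no result of that paper is used here.

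\end{document}
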